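\documentclass[a4paper,12pt,reqno,oneside]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newtheoremstyle{concise}
{}{}{}{}{\bfseries}{}{ }{\thmnumber{#2.}\thmnote{ #3.}}
\theoremstyle{concise}
\newtheorem{definition}[theorem]{}

\def\cone#1{\lceil#1\rceil}

\begin{document}
\title{An explicit retraction onto a uniform polyhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Melikhov proved that the geometric realization of a countable conditionally
complete poset is a uniform ANR. We give a short, self-contained proof by
writing down the retraction. It is Lipschitz, with a constant and on a
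neighborhood whose size do not depend on the poset. The proof uses no
subdivisions, nerves, homotopies or ANR criteria.
\end{abstract}

\maketitle

\section{Introduction}

A metrizable uniform space $X$ is a {\it uniform ANR} if, for every metrizable
uniform space $Y$ containing $X$ as a closed uniform subspace, some uniform
neighborhood of $X$ in $Y$ admits a uniformly continuous retraction onto $X$.
Isbell showed that finite-dimensional simplicial complexes with the $l_\infty$
metric have this property \cite[1.9]{I1}, and asked for a satisfactory
infinite-dimensional theory \cite[Research Problem $B_2$]{I2}.

Such a theory was built by Melikhov \cite{M}. He realizes a poset $P$ as a
subspace $|P|$ of the cube $[0,1]^P$ with the sup metric $d$
(see \ref{realization} below). The poset is {\it conditionally complete} if
each of its nonempty subsets that is bounded above has a supremum. When $P$ is
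countable and conditionally complete, $|P|$ is called a {\it uniform
polyhedron}. The central result of \cite{M} is that these spaces are uniform
ANRs. Our aim is to prove it directly from the definitions.

\subsection{Basic ideas}
The points of $|P|$ are the functions $P\to[0,1]$ that take finitely many
values and whose level sets are cones. Suppose that $|P|$ lies in a metric
space $(Y,\rho)$. Extending each coordinate separately gives a Lipschitz map
$Y\to[0,1]^P$, whose values can miss $|P|$ for two reasons.

First, their level sets need not be cones. We replace each level set by the
cone of its supremum. This operation is given by a max--min formula, so it is
$1$-Lipschitz.

Second, they may take infinitely many values. This is the main difficulty, and
passing to a limit does not resolve it, since $|P|$ need not be complete. We
choose a dense sequence $a_1,a_2,\dots$ in $|P|$ and use the extension
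\begin{equation}\label{formula}
g(y)=\sup_{n}\Big(a_n-2\rho(y,a_n)
-6\max_{k<n}\big(2\rho(y,|P|)-\rho(y,a_k)\big)^+\Big)^+.
\end{equation}
The last term lowers $a_n$ if an earlier $a_k$ is already nearly as close to
$y$ as possible. Its effect is that for $y\notin|P|$ the supremum is a finite
maximum. The retraction is obtained by normalizing $g(y)$ and then correcting
its level sets.

\subsection{Main results}

\begin{maintheorem}[Melikhov]\label{mainA}
If $P$ is a countable conditionally complete poset, then $|P|$ is a uniform
ANR.
\end{maintheorem}

No assumption is made on the dimension, the cones or the chains of $P$, and the
ambient space need not be separable. We deduce Theorem \ref{mainA}
(Corollary \ref{ANR}) from a quantitative statement (Theorem \ref{retraction}),
which includes the following.

\begin{maintheorem}\label{mainB}
If a uniform polyhedron is isometrically embedded as a closed subset of a
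metric space, then it is an $80$-Lipschitz retract of its
$\frac18$-neighborhood.
\end{maintheorem}

Both proofs occupy \S\S\ref{levels}--\ref{construction} and rely on no cited
result. A footnote in \cite{M} adds that uniform polyhedra are Lipschitz ANRs
in their path metric. We recover this in \S\ref{path}, which is not needed for
Theorems \ref{mainA} and \ref{mainB}.

\subsection{Earlier work}
The only previous proof of Theorem \ref{mainA} known to us is that of
\cite[Corollary 8.2]{M}. It first analyzes the distance between points of two
chains and compares $d$ with the path metric \cite[Theorems 2.6 and 3.1]{M}.
It then establishes uniform local contractibility \cite[Theorem 6.1]{M} and,
using canonical subdivisions and nerves of covers, the Hahn approximation
property \cite[\S7 and Theorem 8.1]{M}. Finally it applies a characterization
of uniform ANRs from \cite{M2}, which is proved by an infinite process. None of
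these steps is needed here. Simpler arguments were known for simplicial
complexes \cite[Theorem 5.11]{M} and for cubohedra \cite{M2}.

The closest result of a different origin is due to Haettel. He showed that the
$l_\infty$ orthoscheme complex of a bounded graded lattice is an injective
metric space, and treated certain graded semilattices as well \cite{H}. He too
uses joins, and obtains the constant $1$. His complexes are finite-dimensional
and complete, so the second difficulty above does not arise. Level-by-level
suprema also occur, as Kan extensions, in the work of Bubenik, de Silva and
Nanda \cite{BSN}. The operation of Lemma \ref{closure} is a metric form of the
familiar closure $S\mapsto\cone{\sup S}$; compare \cite[Lemma 7.11(c)]{M}.

Formula \eqref{formula} is a modification of McShane's extension formula
\cite{Mc}. Lowering coordinates by the distance to the target is the idea of
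Lindenstrauss's retraction of $l_\infty$ onto $c_0$ \cite{L}. Gaining
finiteness from the earlier terms of a sequence is a standard device for
point-finite uniform covers \cite{V} and for Lipschitz embeddings into $c_0$
\cite{A}, \cite{KL}. What we add is the combination of these ideas in a single
formula that lands in the incomplete space $|P|$.

\section{Geometric realization via level sets}\label{levels}

Posets are assumed nonempty. Real functions on $P$ are compared pointwise, and
numbers are regarded as constant functions. We write $f^+=\max(f,0)$,
$\|f\|=\sup_{p\in P}|f(p)|$ and $d(f,f')=\|f-f'\|$. The {\it level sets} of
$f\in[0,1]^P$ are the sets $\{f\ge t\}$ for $0<t\le1$, and its {\it support}
is $\{f>0\}$.

\begin{definition}[Geometric realization]\label{realization}
The {\it cone} of $p\in P$ is $\cone p=\{q\in P\mid q\le p\}$. Thus
$\cone p\subset\cone q$ if and only if $p\le q$. Each nonempty finite chain
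$p_1<\dots<p_k$ spans a {\it simplex}, the convex hull of the characteristic
functions $\chi_{\cone{p_1}},\dots,\chi_{\cone{p_k}}$. Following
\cite[2.1]{M}, we let $|P|\subset[0,1]^P$ be the union of these simplices, with
the metric $d$. If $P$ is countable, then $|P|$ is a countable union of
compacta, and so is separable.
\end{definition}

\begin{lemma}\label{points}
A function $x\in[0,1]^P$ lies in $|P|$ if and only if it takes finitely many
values and all its level sets are cones.
\end{lemma}

\begin{proof}
If $x=\sum\lambda_i\chi_{\cone{p_i}}$ is a convex combination with
$p_1<\dots<p_k$, then $x$ takes finitely many values and
$\{x\ge t\}=\cone{p_i}$ for the largest $i$ with
$\lambda_i+\dots+\lambda_k\ge t$. Conversely, if the level sets of $x$ are
finitely many cones, then they form a chain, and
$x=\int_0^1\chi_{\{x\ge t\}}\,dt$ lies in its simplex.
\end{proof}

\begin{definition}[Tame functions]
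Call $f\in[0,1]^P$ {\it tame} if it takes finitely many values and its support
is bounded above in $P$. By Lemma \ref{points}, every point of $|P|$ is a tame
function of norm $1$.
\end{definition}

\begin{lemma}\label{closure}
If $P$ is conditionally complete, then there is a $1$-Lipschitz retraction
$f\mapsto\bar f$ of the set of tame functions of norm $1$ onto $|P|$.
\end{lemma}

\begin{proof}
Let
$$\bar f(p)=\max_S\,\min_{s\in S}f(s),$$
where $S$ runs over the nonempty subsets of $P$ such that $\sup S$ exists and
$p\le\sup S$. The set $\{p\}$ is one of them, and the extrema are attained
because $f$ takes finitely many values. Every value of $\bar f$ is a value of
$f$. The range of $S$ does not depend on $f$, so $f\mapsto\bar f$ is
$1$-Lipschitz.

For $0<t\le1$ the set $\{f\ge t\}$ is nonempty and bounded above, so it has a
supremum $p_t$. Now $\bar f(p)\ge t$ means that $p\le\sup S$ for some nonempty
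$S\subset\{f\ge t\}$, and this is equivalent to $p\le p_t$. Thus
$\{\bar f\ge t\}=\cone{p_t}$, and $\bar f\in|P|$ by Lemma \ref{points}. If
$f\in|P|$, then $\{f\ge t\}$ is already the cone $\cone{p_t}$ for each $t$, so
$\bar f=f$.
\end{proof}

\section{Extension via finite maxima}\label{extension}

\begin{definition}[Ambient space]
An {\it ambient space} for $|P|$ is a metric space $(Y,\rho)$ containing $|P|$
as a closed topological subspace, such that $d\le\rho$ on $|P|$. We write
$\delta(y)=\rho(y,|P|)$.
\end{definition}

\begin{lemma}\label{finite}
Let $P$ be a countable poset and $Y$ an ambient space for $|P|$. Then the
inclusion $|P|\subset[0,1]^P$ extends to a $20$-Lipschitz map
$g\colon Y\to[0,1]^P$ such that each $g(y)$ is tame and
$\|g(y)\|\ge1-4\delta(y)$.
\end{lemma}

\begin{proof}
Let $a_1,a_2,\dots$ be a dense sequence in $|P|$, possibly with repetitions.
For $y\in Y$ put $\delta=\delta(y)$ and $\rho_n=\rho(y,a_n)$, so that
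$\delta=\inf_n\rho_n$. Define
$$b_n=\max_{k<n}\,(2\delta-\rho_k)^+,\qquad
T_n=a_n-2\rho_n-6b_n,\qquad g(y)=\sup_n T_n^+,$$
where $b_1=0$. This is formula \eqref{formula}. As functions of $y$, the
numbers $\delta$ and $\rho_n$ are $1$-Lipschitz and $b_n$ is $3$-Lipschitz.
Hence each $T_n$ is $20$-Lipschitz, and so is $g$.

Suppose that $y\in|P|$. Then $b_n=0$ and $\|a_n-y\|\le\rho_n$, whence
$y-3\rho_n\le T_n\le y$. Since $\inf\rho_n=0$, we get $g(y)=y$, which is tame
and of norm $1$.

Now suppose that $y\notin|P|$, so that $\delta>0$. For all $n$ and $j$ we have
$\|a_n-a_j\|\le\rho_n+\rho_j$, and therefore
\begin{equation}\label{compare}
T_n\le a_j+\rho_j-\rho_n-6b_n.
\end{equation}
Let $m$ be the first index with $\rho_m<2\delta$. Then $b_m=0$, so
$T_m=a_m-2\rho_m$. As $\|a_m\|=1$, this gives $\|g(y)\|\ge1-4\delta$.

Choose $l$ with $\rho_l\le\frac76\delta$, and note that $m\le l$. If $n>l$,
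then $6b_n\ge5\delta$ and $\rho_n\ge\delta$, so \eqref{compare} yields
$$T_n\le a_m+\rho_m-6\delta\le a_m-2\rho_m=T_m.$$
Hence $g(y)=\max(T_1^+,\dots,T_l^+)$, which takes finitely many values.

Finally, choose $j\le l$ with $\rho_j=\min(\rho_1,\dots,\rho_l)$. By
\eqref{compare}, $T_n\le a_j$ for all $n\le l$. So $g(y)\le a_j$, and the
support of $g(y)$ lies in that of $a_j$, which is bounded above.
\end{proof}

\section{The retraction}\label{construction}

\begin{theorem}\label{retraction}
Let $P$ be a countable conditionally complete poset, $(Y,\rho)$ an ambient
space for $|P|$, and $U=\{y\in Y\mid\delta(y)\le\frac18\}$. Then there is a
retraction $r\colon U\to|P|$ such that $d(r(y),r(z))\le80\rho(y,z)$ for all
$y,z\in U$.
\end{theorem}

\begin{proof}
Let $g$ be given by Lemma \ref{finite}. On $U$ we have $\|g\|\ge\frac12$, and
$u(y)=g(y)/\|g(y)\|$ is a tame function of norm $1$. Moreover, $u$ is the
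identity on $|P|$, and
$$\|u(y)-u(z)\|\le\frac{2\|g(y)-g(z)\|}{\|g(y)\|}\le80\rho(y,z).$$
By Lemma \ref{closure}, $r(y)=\overline{u(y)}$ is as required.
\end{proof}

Theorem \ref{mainB} is the case where $\rho=d$ on $|P|$. Theorem \ref{mainA}
follows by a standard change of metric.

\begin{corollary}\label{ANR}
If $P$ is a countable conditionally complete poset, then $|P|$ is a uniform
ANR.
\end{corollary}

\begin{proof}
Let $|P|$ be a closed uniform subspace of a metric space $(Y,\sigma)$. For each
integer $k\ge1$ choose $L_k\ge1$ such that $\sigma(x,x')\le1/L_k$ implies
$d(x,x')\le1/k$ for $x,x'\in|P|$. Since $d\le1$, we have $d\le1/k+L_k\sigma$ on
$|P|$. The function
$$\omega(t)=\inf_k\,(1/k+L_kt),\qquad t\ge0,$$
is nondecreasing and concave with $\omega(0)=0$, hence subadditive. Also
$\omega(t)\ge t$, and $\omega(t)\to0$ as $t\to0$. Thus $\rho=\omega\circ\sigma$
is a metric on $Y$ that is uniformly equivalent to $\sigma$, and $d\le\rho$ on
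$|P|$. So $(Y,\rho)$ is an ambient space, and Theorem \ref{retraction} provides
a uniformly continuous retraction of a uniform neighborhood of $|P|$ onto
$|P|$.
\end{proof}

\begin{remark}
Conditional completeness is used only in Lemma \ref{closure}, and it cannot be
omitted \cite[Example 8.5]{M}.

Countability is used only in Lemma \ref{finite}, and it can be omitted if all
cones of $P$ are finite. In that case take
$g(y)=\sup_{a\in|P|}(a-3\rho(y,a))^+$. This map is $3$-Lipschitz, is the
identity on $|P|$, and satisfies $\|g(y)\|\ge1-3\delta(y)$. If $a'\in|P|$ and
$\rho(y,a')\le2\delta(y)$, then
$a-3\rho(y,a)\le a'+\rho(y,a')-2\rho(y,a)\le a'$ for all $a\in|P|$. So $g(y)$
is supported in a finite cone, and is tame. Thus Theorems \ref{mainA} and
\ref{mainB} also hold for the face posets of simplicial complexes of any
cardinality.
\end{remark}

\section{Comparison with the path metric}\label{path}

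In this section $P$ is an arbitrary poset. The broken line below is taken from
the proofs of \cite[Theorems 3.1 and 6.1]{M}; level sets only make it easier to
verify.

\begin{definition}[Path metric]
Let $\ell(x,y)=d(x,y)$ if $x$ and $y$ lie in a common simplex of $|P|$, and
$\ell(x,y)=1$ otherwise. As in \cite[Theorem 3.1(b)]{M}, the {\it path metric}
$d_\infty(x,y)$ is the infimum of $\sum\ell(x_i,x_{i+1})$ over all finite
sequences $x=x_0,\dots,x_n=y$ in $|P|$. Clearly $d\le d_\infty\le1$.
\end{definition}

\begin{lemma}\label{broken}
Let $\eta=\frac1{4N}$, where $N$ is a positive integer. There are $4$-Lipschitz
maps $\varphi,\psi\colon|P|\to|P|$, moving points by at most $4\eta$, with the
following property. If $d(x,y)\le\eta$, then each segment of the broken line
with vertices $x$, $\varphi(x)$, $\psi(y)$, $y$ lies in a simplex.
\end{lemma}

\begin{proof}
Let $I=\bigcup_{k=0}^{N-1}(4k\eta,\,4k\eta+\eta]$ and $J=I+2\eta$. These are
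subsets of $(0,1]$ of measure $\frac14$. Put
$$\varphi(x)=4\int_I\chi_{\{x\ge s\}}\,ds,\qquad
\psi(y)=4\int_J\chi_{\{y\ge t\}}\,dt.$$
Each of these maps acts on coordinates by a nondecreasing $4$-Lipschitz
function that fixes the multiples of $4\eta$. This gives the estimates. The
point $\varphi(x)$ lies in the simplex spanned by the level sets of $x$, and
similarly for $\psi(y)$ and $y$.

If $s\in I$ and $t\in J$, then $|s-t|\ge\eta\ge d(x,y)$, so one of the sets
$\{x\ge s\}$, $\{y\ge t\}$ contains the other. Hence all these cones form a
single finite chain, whose simplex contains both $\varphi(x)$ and $\psi(y)$.
\end{proof}

\begin{corollary}
We have $d\le d_\infty\le34d$. Consequently, if a uniform polyhedron with its
path metric is isometrically embedded as a closed subset of a metric space,
then it is a Lipschitz retract of its $\frac18$-neighborhood.
\end{corollary}

\begin{proof}
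If $d(x,y)>\frac14$, then $d_\infty(x,y)\le1<4d(x,y)$. If $0<d(x,y)\le\frac14$,
let $N$ be the integer part of $1/(4d(x,y))$, so that
$d(x,y)\le\eta\le2d(x,y)$. The broken line of Lemma \ref{broken} has length at
most $4\eta+9\eta+4\eta\le34d(x,y)$. The second assertion now follows from
Theorem \ref{retraction}, since the given metric space is an ambient space.
\end{proof}

\begin{remark}
Lemma \ref{broken} also shows that $|P|$ is uniformly locally contractible for
every poset $P$, which is \cite[Theorem 6.1]{M}. Indeed, if $f$ and $f'$ are
$\eta$-close uniformly continuous maps into $|P|$, then the linear homotopies
$f\simeq\varphi f\simeq\psi f'\simeq f'$ are uniformly continuous, stay in
$|P|$, and together have tracks of diameter at most $17\eta$.
\end{remark}

\end{document}
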